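# Exactly when is vanishingly smooth fictitious play consistent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm and Faure proved that smooth fictitious play with parameter $\beta_n=n^\nu$, $0<\nu<1$, is Hannan consistent. Later work gave sufficient conditions for monotone learning rates. We give a necessary and sufficient condition, valid for every positive sequence $(\beta_n)$, every continuous strictly convex regularizer, and every finite game without a weakly dominant action. Consistency holds if and only if, outside a set of stages of density zero, $n/\beta_n$ is asymptotic to a sequence $t_n\to\infty$ with $t_{n+1}-t_n\to0$. We also determine the worst-case regret of exponential weights up to a universal constant factor, for every learning-rate sequence, horizon and number of actions.

## 1. Introduction

### 1.1 Setting

A player has $d\ge2$ actions, and nature has a finite set $L$ of actions. Their sets of mixed actions are $X$ and $Y$. The player's payoff matrix is $A\in[0,1]^{d\times L}$. An action $i$ is *weakly dominant* if $A_{il}\ge A_{jl}$ for all $j,l$.

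A *regularizer* is a continuous, strictly convex function $h:X\to\mathbb R$. We normalize $\min h=0$ and put $\Omega=\max h$. Its choice map is
$$Q(z)=\operatorname*{argmax}_{x\in X}\{\langle z,x\rangle-h(x)\}.$$
Up to an additive constant, $-h$ is the perturbation function of [1]. We assume neither smoothness nor strong convexity. Barriers that are infinite on the boundary of $X$ are not considered. Negative entropy gives the *logit map* $Q(z)_i=e^{z_i}/\sum_je^{z_j}$, with $\Omega=\log d$.

If nature plays $l_n$ at stage $n$, write $u_n=Ae_{l_n}$ and $U_n=u_1+\dots+u_n$, with $U_0=0$. Given a deterministic sequence of *temperatures* $T_n>0$, the player draws the action $i_n$ from
$$x_n=Q(U_{n-1}/T_n),$$
independently of $l_n$ given the past. *Vanishingly smooth fictitious play* (VSFP) is the rule $x_{n+1}=Q(\beta_nU_n/n)$. It corresponds to
$$T_{n+1}=n/\beta_n,$$
and the value of $T_1$ does not affect play. We allow any positive sequence $(\beta_n)$. For the logit map, this is exponential weights (Hedge) with learning rates $1/T_n$.

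The strategy is *consistent in $A$* if, against every strategy of nature,
$$\limsup_N\frac1N\Big(\max_iU_{N,i}-\sum_{n\le N}A_{i_nl_n}\Big)\le0\quad\text{almost surely}.$$
Put
$$\mathrm{Reg}_N=\max_iU_{N,i}-\sum_{n\le N}\langle x_n,u_n\rangle .$$
By the strong law for bounded martingale differences, consistency is equivalent to $\limsup_N \mathrm{Reg}_N/N\le0$ for every deterministic sequence $(l_n)$.

Let $R_N(A)\ge0$ be the maximum of $\mathrm{Reg}_N$ over $l_1,\dots,l_N\in L$. Let $R_N^*\ge R_N(A)$ be its maximum over all $u_1,\dots,u_N\in[0,1]^d$.

### 1.2 Previous results

Fudenberg and Levine [6] proved approximate consistency for a large constant $\beta$. Benaïm and Faure [1] proved consistency for $\beta_n=n^\nu$, $0<\nu<1$, with smooth, steep, strongly convex regularizers. They also showed that $\beta_n=n$ can fail. Their main theorem is worded for all $\beta_n\to\infty$ with $\beta_n\le n^\nu$, but its proof takes $\beta_n=n^\nu$. Corollary 3(b) below shows that some regularity assumption is needed.

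The most general treatment of VSFP that I know is by Kwon and Mertikopoulos [8]; see also the survey [10]. For strongly convex $h$ and nondecreasing $(T_n)$, their analysis gives
$$R_N^*=O\Big(T_N+\sum_{n\le N}1/T_n\Big).$$
For exponential weights, see also [2, §2.3] and [4]. So a nondecreasing schedule is consistent if $T_n\to\infty$ and $T_n=o(n)$. For non-monotone schedules, the standard analysis of follow-the-regularized-leader (see [9]) gives the same bound with $T_N$ replaced by $T_1+\sum_{n<N}|T_{n+1}-T_n|$. I regard that extension as known.

In the other direction, Gravin, Peres and Sivan [7] proved a lower bound of order $\sqrt{N\log d}$ for exponential weights with arbitrary time-varying rates. That bound is the same for all schedules, so it does not say which ones are consistent.

### 1.3 New results

A sequence converges *in density* if it converges along a set of integers of natural density one. We use the standard Koopman–von Neumann equivalences. Convergence in density means that each neighbourhood of the limit is missed only on a set of density zero. A bounded nonnegative sequence tends to $0$ in density if and only if its Cesàro means tend to $0$.

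Write $\Delta t_n=t_n-t_{n-1}$. For $a>0$, let $\delta_a(s,t)=\min\{1,a|\log(s/t)|\}$, which is a metric on $(0,\infty)$. Define
$$K_N^a=\inf_{\substack{t_1,\dots,t_N>0\\ t_0=0}}\ \sum_{n=1}^N\Big(a|\Delta t_n|+\delta_a(T_n,t_n)\Big),\qquad D_N=\sum_{n=1}^N\min\{1,1/T_n\},$$
and put $K_N=K_N^1$. The quantity $K_N^a$ is nondecreasing in $a$, and $K_N^a\le\max\{1,a\}K_N$.

**Theorem 1 (characterization).** *Let $h$ be any regularizer, $(T_n)$ any positive sequence, and $A$ any game without a weakly dominant action. The following are equivalent.*

1. *VSFP is consistent in $A$.*
2. *$R_N(A)=o(N)$.*
3. *$K_N+D_N=o(N)$.*
4. *There is a positive sequence $(t_n)$ such that*
$$t_n\to\infty,\qquad t_{n+1}-t_n\to0,\qquad T_n/t_n\to1\ \text{ in density}.\tag{S}$$

*Moreover, (S) implies $R_N^*=o(N)$, and hence consistency in every game.*

Thus the set of consistent schedules depends neither on the regularizer nor on which game without a dominant action is played. Games with a dominant action behave differently and are treated in Proposition 10.

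**Theorem 2 (the regret of every schedule).** *Let $Q$ be the logit map.*

*(a) For all $d\ge2$, all $N\ge1$ and all positive $(T_n)$,*
$$\frac1{40000}\big(K_N^{\log d}+D_N\big)\le R_N^*\le K_N^{\log d}+D_N .$$

*(b) For every game $A$ without a weakly dominant action there are $c_A,C_A>0$ such that, for all $N$ and all positive $(T_n)$,*
$$c_A(K_N+D_N)\le R_N(A)\le C_A(K_N+D_N).$$

**Corollary 3.** *Fix any regularizer and any game without a weakly dominant action.*

*(a) A nondecreasing sequence $(\beta_n)$ is consistent if and only if $\beta_n\to\infty$ and $\beta_n/n\to0$.*

*(b) The sequence with $\beta_n=\sqrt n$ for even $n$ and $\beta_n=\sqrt n/2$ for odd $n$ is not consistent.*

*(c) The schedule $T_n=\sqrt n\,(1+(-1)^n/\log(n+2))$ is consistent, although its total variation up to time $N$ has order $N^{3/2}/\log N$.*

*(d) For $\mu,\nu\in(0,1)$, the schedule $T_n=n^\mu(2+\sin (n^\nu))$ is consistent if and only if $\mu+\nu<1$. For the logit map, $R_N(A)\asymp N^{1-\mu}+N^{\min\{1,\mu+\nu\}}$.*

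To my knowledge, Theorems 1 and 2 are new. The upper bounds come from applying the usual potential argument to a comparison schedule $(t_n)$. The main new step is the converse, Proposition 5: if no good comparison schedule exists, nature can force correspondingly large regret.

## 2. Choice maps and upper bounds

For a nonempty set $F$ of actions, write $x(F)=\sum_{i\in F}x_i$. Let $Q_F$ be the choice map obtained by maximizing over the face $X_F=\{x\in X:x(F)=1\}$. The value $Q_F(z)$ depends only on the coordinates of $z$ in $F$, modulo a common additive constant. Adding the two optimality inequalities shows that $\langle Q_F(z)-Q_F(z'),z-z'\rangle\ge0$.

**Lemma 4.** *There are a bounded nondecreasing function $\omega$ with $\omega(0+)=0$, and a bounded function $\tilde\omega$ with $\tilde\omega(b)\to0$ as $b\to\infty$, such that the following hold for all $z,z'$ and all $\lambda,b>0$.*

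*(a) $\|Q(z)-Q(z')\|_1\le\omega(2\|z-z'\|_\infty)$.*

*(b) $\|Q(\lambda z)-Q(z)\|_1\le\omega(\Omega|1-1/\lambda|)$.*

*(c) $Q(z)$ gives mass at most $\Omega/b$ to $\{j:z_j\le\max_iz_i-b\}$.*

*(d) If $z_j\le\max_iz_i-b$ for all $j\notin F$, then $\|Q(z)-Q_F(z)\|_1\le\tilde\omega(b)$.*

*(e) For the logit map, $\|Q(z)-Q_F(z)\|_1=2Q(z)(F^c)$, and*
$$\tfrac12\|Q(z)-Q(z')\|_1\le\min\{1,\|z-z'\|_\infty\},\qquad \tfrac12\|Q(\lambda z)-Q(z)\|_1\le\delta_{\log d}(\lambda,1).$$

*Proof.* Put $f_z=\langle z,\cdot\rangle-h$ and
$$\omega(\varepsilon)=\sup\{\|x-Q(z)\|_1:\ z\in\mathbb R^d,\ x\in X,\ f_z(x)\ge\max f_z-\varepsilon\}.$$
Fix $r>0$. By compactness and strict convexity there is $c_r>0$ such that
$$\frac{h(x)+h(x')}2-h\Big(\frac{x+x'}2\Big)\ge c_r\quad\text{whenever }\|x-x'\|_1\ge r.$$
Taking $x'=Q(z)$ shows that $\|x-Q(z)\|_1\ge r$ implies $f_z(x)\le\max f_z-2c_r$. Hence $\omega(0+)=0$.

Part (a) follows from $|f_z-f_{z'}|\le\|z-z'\|_\infty$. Part (b) follows because $Q(\lambda z)$ maximizes $f_z+(1-1/\lambda)h$. Comparison with a best vertex gives $\langle z,Q(z)\rangle\ge\max_iz_i-\Omega$, which proves (c).

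For (d), move all the mass of $Q(z)$ outside $F$ to a largest coordinate of $z$. This gives a point of $X_F$ within $\ell^1$-distance $2\Omega/b$ of $Q(z)$, and it does not decrease $\langle z,\cdot\rangle$. So $f_z(Q_F(z))\ge\max f_z-\omega_h(2\Omega/b)$, where $\omega_h$ is the modulus of continuity of $h$. Take $\tilde\omega(b)=\omega(\omega_h(2\Omega/b))$.

For the logit map, $Q_F(z)$ is $Q(z)$ conditioned on $F$, which gives the identity in (e). With $x=Q(z)$, the derivative of $Q$ at $z$ in direction $v$ has coordinates $x_i(v_i-\langle x,v\rangle)$. Its $\ell^1$ norm is at most $2\|v\|_\infty$. For $v=z$ the coordinates are $x_i(\log x_i-\sum_jx_j\log x_j)$, so the norm is at most $2\log d$. Integrating these bounds gives the two inequalities. ∎

**The upper bounds.** Let $u_n\in[0,1]^d$, $t_0=0$ and $t_1,\dots,t_N>0$. Put $\Psi_t(U)=\max_{x\in X}\{\langle U,x\rangle-th(x)\}$. Then
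$$\Psi_{t_n}(U_n)-\Psi_{t_n}(U_{n-1})\le\langle Q(U_n/t_n),u_n\rangle,$$
$$\Psi_{t_n}(U_{n-1})-\Psi_{t_{n-1}}(U_{n-1})\le\Omega(\Delta t_n)^-.$$
Also $\Psi_0(0)=0$ and $\max_iU_{N,i}\le\Psi_{t_N}(U_N)+\Omega t_N$. Sum over $n$, and use $t_N+\sum(\Delta t_n)^-=\sum(\Delta t_n)^+$. Since $\langle x-x',u\rangle\le\frac12\|x-x'\|_1$ for $x,x'\in X$ and $u\in[0,1]^d$, we obtain
$$\mathrm{Reg}_N\le\sum_{n=1}^N\Big(\Omega|\Delta t_n|+\tfrac12\|Q(U_n/t_n)-Q(U_n/T_n)\|_1+\tfrac12\|Q(U_n/T_n)-x_n\|_1\Big).\tag{1}$$

For the logit map, Lemma 4(e) now gives both upper bounds in Theorem 2.

For general $h$, the $n$th summand is at most
$$\Omega|\Delta t_n|+\omega(\Omega|1-t_n/T_n|)+\omega(2/T_n).$$
Under (S) this is bounded and tends to zero in density. So **(S) implies $R_N^*=o(N)$**.

## 3. A one-dimensional lower bound

Call $s=(s_0,\dots,s_N)$ *admissible* if $s_0=0$, $s_n\ge0$ and $|\Delta s_n|\le1$. In the applications, $s_n$ is the lead of one action and $\varphi(s_{n-1}/T_n)$ measures the player's response to that lead.

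**Proposition 5.** *Let $a\ge2$ and $0<m\le1$. Let $\varphi:[0,\infty)\to[0,1]$ be continuous, nondecreasing, and $C^1$ on $(0,\infty)$. Assume that*
$$\varphi'\ge m\ \text{ on }[a-1,a+1],\qquad z\varphi'(z)\le a\ \text{ for all }z>0.$$
*Then for all positive $T_1,\dots,T_N$ there is an admissible $s$ with*
$$G_T(s):=\sum_{n=1}^N\big(1-\varphi(s_{n-1}/T_n)\big)\Delta s_n\ \ge\ \frac{m^2}{62}K_N^a .$$

*Proof.* Let $V$ be the maximum of $G_T$ over the compact set of admissible paths. We construct two paths. The first exploits fast fluctuations of $T$, and the second exploits slow ones. We will use
$$\delta_a(q,1)\le2\min\{1,a|q-1|\}\qquad(q>0).\tag{2}$$
This is trivial if $a|q-1|\ge1$. Otherwise $|q-1|\le\frac12$, and so $|\log q|\le2|q-1|$.

**Step 1: replacing $T$ by a Lipschitz sequence.** Put $r_0=0$. Let $r_n$ be the point of $[r_{n-1}-\frac1{3a},\,r_{n-1}+\frac1{3a}]$ nearest to $T_n$. For $n\ge1$, $r_n$ is positive and lies between $r_{n-1}$ and $T_n$. The path $ar$ is admissible, and
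$$G_T(ar)=(1-\varphi(a))\,ar_N+\sum_{n=1}^N\big(\varphi(a)-\varphi(ar_{n-1}/T_n)\big)\,a\Delta r_n .$$
Each summand is nonnegative, because both factors have the weak sign of $T_n-r_{n-1}$. If $r_n\ne T_n$, then $a|\Delta r_n|=\frac13$. By monotonicity and (2), the summand is then at least
$$\tfrac13|\varphi(a)-\varphi(ar_n/T_n)|\ \ge\ \tfrac m3\min\{1,a|r_n/T_n-1|\}\ \ge\ \tfrac m6\delta_a(T_n,r_n).$$
Also $1-\varphi(a)\ge\varphi(a+1)-\varphi(a)\ge m$. With $W=\sum_n\delta_a(T_n,r_n)$, we conclude that
$$ar_N+W\le6V/m.\tag{3}$$

**Step 2: duality.** Consider the convex problem
$$B=\min_{t\in\mathbb R^N,\ t_0=0}\ \sum_{n=1}^N\Big(|\Delta t_n|+\frac{|t_n-r_n|}{r_n}\Big).$$
This is a weighted form of total-variation denoising with $L^1$ fidelity (compare [3]). Replacing $t$ by its positive part does not increase the objective. By continuity, $B$ is therefore also the infimum over positive $t$. The triangle inequality for $\delta_a$ and (2) give
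$$K_N^a\le W+2aB.\tag{4}$$

Write $|\Delta t_n|=\max_{|w_n|\le1}w_n\Delta t_n$, put $t=r+\xi$, and set $w_{N+1}=0$. The expression to be minimized over $\xi$ and maximized over $w$ is
$$\sum_{n=1}^Nw_n\Delta r_n+\sum_{n=1}^N\Big((w_n-w_{n+1})\xi_n+\frac{|\xi_n|}{r_n}\Big).$$
The infimum of the second sum over $\xi$ is $0$ if $|w_{n+1}-w_n|\le1/r_n$ for all $n$, and is $-\infty$ otherwise. By linear programming duality there is therefore $w$ with $w_{N+1}=0$ and
$$|w_n|\le1,\quad|w_{n+1}-w_n|\le1/r_n\quad(1\le n\le N),\qquad\sum_{n=1}^Nw_n\Delta r_n=B.\tag{5}$$

**Step 3: turning the dual solution into a path.** Put $\Phi(z)=\int_0^z\varphi$ and $H(z)=z\varphi(z)-\Phi(z)$. Then $H(a)\le a$, and $H'(z)=z\varphi'(z)\ge am/2$ on $[a-1,a+1]$. So we can define $z_0,\dots,z_N\in[a-1,a+1]$ by
$$H(z_n)=H(a)-\tfrac{am}4w_{n+1}.$$
By (5), $|\Delta z_n|\le1/(2r_n)$. The path $s_n=r_nz_n$ is admissible, since
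$$|\Delta s_n|\le r_n|\Delta z_n|+z_{n-1}|\Delta r_n|\le\frac12+\frac{a+1}{3a}\le1 .$$

The tangent inequalities for the convex function $\Phi$, at $s_{n-1}/r_n$ and at $z_{n-1}$ respectively, give
$$\varphi(s_{n-1}/r_n)\Delta s_n\le r_n\Phi(z_n)-r_n\Phi(s_{n-1}/r_n),$$
$$r_n\Phi(s_{n-1}/r_n)\ge r_{n-1}\Phi(z_{n-1})-H(z_{n-1})\Delta r_n .$$
Combine these and sum over $n$. Using $\Phi(z)\le z$ and (5),
$$\sum_{n=1}^N\varphi(s_{n-1}/r_n)\Delta s_n\le r_N\Phi(z_N)+\sum_{n=1}^NH(z_{n-1})\Delta r_n\le s_N+ar_N-\tfrac{am}4B .$$

The hypothesis $z\varphi'(z)\le a$ gives $|\varphi(s_{n-1}/T_n)-\varphi(s_{n-1}/r_n)|\le\delta_a(T_n,r_n)$. Hence
$$V\ge G_T(s)\ge\tfrac{am}4B-ar_N-W .$$
By (3), $\frac{am}4B\le7V/m$. Finally, (3) and (4) give $K_N^a\le6V/m+56V/m^2\le62V/m^2$. ∎

## 4. The lower bound in Theorem 2(a)

For a set $J$ of actions and a real sequence with $s_0=0$ and $|\Delta s_n|\le1$, consider the payoff vectors
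$$u_n=(\Delta s_n)^+\mathbf 1_J+(\Delta s_n)^-\mathbf 1_{J^c}.$$
After stage $n$, each action in $J$ leads each action outside $J$ by $s_n$.

First take $J=\{1\}$ and $s$ admissible. The regret against action $1$ is exactly $G_T(s)$, with
$$\varphi(z)=\frac1{1+e^{\ell-z}},\qquad\ell=\log(d-1).$$
Let $a=\ell+2\ge\log d$. On $[a-1,a+1]$ we have $\varphi'\ge e^3/(1+e^3)^2>1/25$. Also $\varphi'(z)\le\min\{\frac14,e^{-|z-\ell|}\}$, so $z\varphi'(z)\le\ell/4+1/e\le a$. Proposition 5 gives
$$K_N^{\log d}\le K_N^a\le38750\,R_N^*.$$

Next we use the classical alternating sequence (compare [1, 7]). Take $|J|=\lfloor d/2\rfloor$, put $q=|J|/d\in[\frac13,\frac12]$, and let $s_n=(-1)^{n+1}/2$ for $n\ge1$. Then $x_n(J)=\chi(s_{n-1}/T_n)$, where $\chi(z)=qe^z/(qe^z+1-q)$. On $[-\frac12,\frac12]$ we have $\chi'\ge\frac16$.

The regret at stage $n$ against the uniform mixture is $(\chi(0)-\chi(s_{n-1}/T_n))\Delta s_n$. It is $0$ for $n=1$, and at least $\frac1{12}\min\{1,1/T_n\}$ for $n\ge2$. At time $N$ the best action leads the uniform mixture by at least $\frac16$. Hence $D_N\le12R_N^*$. Adding the two estimates completes the proof. ∎

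## 5. Lower bounds in a fixed game

Throughout this section $A$ has no weakly dominant action. Constants may depend on $A$ and $h$, but not on $N$ or the schedule.

Put $\Pi(y)=\max_i(Ay)_i$. There is a point $y^*$ in the relative interior of $Y$ at which two different row vectors of $A$ are optimal. Otherwise, the regions of optimality of the distinct rows would partition the connected interior of $Y$ into finitely many relatively closed sets. One row would then be optimal throughout the interior, and so weakly dominant.

Let $F$ be the set of best responses to $y^*$. The difference of two distinct rows indexed by $F$ is nonzero and orthogonal to $y^*$, so it is not a constant vector. Hence there are $l,l'\in L$ such that
$$v=A(e_l-e_{l'})\in[-1,1]^d$$
is not constant on $F$. Put
$$v^+=\max_{i\in F}v_i,\qquad F^+=\{i\in F:v_i=v^+\},\qquad\sigma(z)=\langle v,Q_F(zv)\rangle .$$
The function $\sigma$ is nondecreasing. By Lemma 4(a) and (c), applied to the face, it is continuous and tends to $v^+$ at $+\infty$. Exchanging $l$ and $l'$ if necessary, we may assume
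$$\sigma(0)<v^+.$$

Finally, let $g=\Pi(y^*)\mathbf 1-Ay^*$, which vanishes on $F$. Choose $\gamma\in(0,1]$ with $g_i\ge\gamma$ for all $i\notin F$, and put
$$p=\tfrac12\min_{k\in L}y_k^*,\qquad\alpha=\min\{p,\gamma/4\}.$$

Since $\mathrm{Reg}_N\le N$, the reverse Fatou lemma shows that consistency implies
$$\limsup_N\mathbb E\,\mathrm{Reg}_N/N\le0\quad\text{for every randomized strategy of nature.}\tag{6}$$

### 5.1 Temperatures that are too small

**Lemma 6.** *For the logit map, $R_N(A)\ge cD_N$ for some $c>0$. For any regularizer, consistency implies $T_n\to\infty$ in density.*

*Proof.* Since $v$ is not constant on $F$, we can choose $x^0\in X_F$ such that $\theta=\langle x^0,v\rangle$ is at distance $\eta>0$ from the finite set $\{v_1,\dots,v_d,\langle Q(0),v\rangle\}$. Put
$$b_n=A^{\mathsf T}(x^0-x_n),\qquad Z_n=|\theta-\langle x_n,v\rangle|=|b_{n,l}-b_{n,l'}|.$$
As $x^0$ is a best response to $y^*$, we have $\langle b_n,y^*\rangle\ge0$. Also $\max_kb_{n,k}-\langle b_n,y^*\rangle\ge2pZ_n$.

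At stage $n$, let nature sample from $y^*$ with probability $\frac12$, and otherwise play a largest coordinate of $b_n$. Every action of nature then has conditional probability at least $p$, and
$$\mathbb E\,\mathrm{Reg}_N\ge\sum_{n\le N}\mathbb E\langle x^0-x_n,u_n\rangle\ge p\sum_{n\le N}\mathbb EZ_n.\tag{7}$$

*The logit map.* We have $Z_1\ge\eta$. For $n\ge2$, condition on the first $n-2$ stages. Set $z=(U_{n-2}+Ae_{l'})/T_n$ and $\psi(\tau)=\langle Q(z+\tau v),v\rangle$. Then $Z_n=|\psi(0)-\theta|$ if $l_{n-1}=l'$, and $Z_n=|\psi(1/T_n)-\theta|$ if $l_{n-1}=l$.

The derivative $\psi'(\tau)$ is the variance of $v$ under $Q(z+\tau v)$. If $|\psi(\tau)-\theta|\le\eta/2$, every $v_i$ is at distance at least $\eta/2$ from the mean, so $\psi'(\tau)\ge\eta^2/4$. Since $\psi$ is monotone, either one of the two values of $Z_n$ exceeds $\eta/2$, or $\psi(1/T_n)-\psi(0)\ge\eta^2/(4T_n)$. Thus
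$$\mathbb EZ_n\ge p\min\{\eta/2,\ \eta^2/(8T_n)\},$$
and (7) proves the first assertion.

*A general regularizer.* Fix $M>0$ and put $b=4\Omega M/\eta$. Let $\rho$ be the smallest nonzero value of $|v_i-v_j|$, and fix an integer $k>d^2(1+2b/\rho)$. Suppose that $n>k$ and $T_n\le M$. Condition on the first $n-1-k$ stages, and put $U'=U_{n-1-k}+kAe_{l'}$. For each $q\in\{0,\dots,k\}$, the event $U_{n-1}=U'+qv$ has conditional probability at least $p^k$.

If $v_i\ne v_j$, coordinates $i$ and $j$ of $U'+qv$ differ by less than $b$ for at most $1+2b/\rho$ integers $q$. So for some $q\in\{0,\dots,k\}$ this happens for no such pair. For that $q$, let $i$ be a largest coordinate of $U'+qv$.

On the event $U_{n-1}=U'+qv$, Lemma 4(c) shows that $x_n$ gives mass at most $\Omega M/b=\eta/4$ to $\{j:v_j\ne v_i\}$. Hence $|\langle x_n,v\rangle-v_i|\le\eta/2$, and so $Z_n\ge\eta/2$. Therefore $\mathbb EZ_n\ge p^k\eta/2$. By (6) and (7), consistency forces $\{n:T_n\le M\}$ to have density zero. ∎

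### 5.2 Temperatures that are too large

**Lemma 7.** *Consistency implies $\beta_n\to\infty$ in density.*

*Proof.* For $0<\varepsilon\le\alpha$, put $y^\varepsilon=y^*+\varepsilon(e_l-e_{l'})\in Y$. Since $Ay^\varepsilon=\Pi(y^*)\mathbf 1-g+\varepsilon v$, the set of best responses to $y^\varepsilon$ is $F^+$.

For no $b\ge0$ is $Q(bAy^*)$ supported on $F^+$. If it were, it would equal $Q_F(bAy^*)=Q_F(0)$, contradicting $\sigma(0)<v^+$.

Fix $M>0$. By continuity and compactness, there are $\varepsilon\in(0,\alpha]$ and $c>0$ such that $Q(bAy^\varepsilon)$ has mass at least $2c$ outside $F^+$ for every $b\in[0,M]$. Let nature play i.i.d. with law $y^\varepsilon$. Then
$$\mathbb E\,\mathrm{Reg}_N\ge\sum_{n\le N}\mathbb E\big[\Pi(y^\varepsilon)-\langle x_n,Ay^\varepsilon\rangle\big],$$
and every summand is nonnegative.

Since $U_n/n\to Ay^\varepsilon$ almost surely, Lemma 4(a) shows that, for all large $n$ with $\beta_n\le M$, the expected mass of $x_{n+1}$ outside $F^+$ is at least $c$. The corresponding summands are bounded below by a positive constant. By (6), $\{n:\beta_n\le M\}$ has density zero. ∎

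### 5.3 Temperatures that fluctuate

We first allow nature to reveal mixed actions, so that $u_n=Ay_n$ with $y_n\in Y$.

**Lemma 8.** *There is $c>0$ such that, for every schedule and every $N$, some $y_1,\dots,y_N\in Y$ give $\mathrm{Reg}_N\ge cK_N-E_N$. Here $E_N=0$ for the logit map, and $E_N=2+\sum_{n<N}\tilde\omega(\gamma\beta_n/2)$ in general.*

*Proof.* For $z\ge0$ define
$$\sigma_0(z)=\frac{\sigma(\alpha z)-\sigma(0)}{v^+-\sigma(0)},\qquad\varphi(z)=2\int_0^1\lambda\,\sigma_0(\lambda z)\,d\lambda .$$
The function $\sigma_0$ is continuous and nondecreasing, with $\sigma_0(0)=0$ and limit $1$ at infinity.

For $z>0$ we have $\varphi(z)=2z^{-2}\int_0^zu\,\sigma_0(u)\,du$. So $\varphi$ is $C^1$ there, and
$$z\varphi'(z)=2(\sigma_0(z)-\varphi(z))\in[0,2].$$
This is strictly positive whenever $\sigma_0(z)>0$, because $\sigma_0(\lambda z)<\sigma_0(z)$ for small $\lambda$. Choose $a\ge2$ with $\sigma_0(a-1)>0$. Then $\varphi$ satisfies the hypotheses of Proposition 5 for some $m>0$. Let $s$ be the path provided by that proposition.

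For $\lambda\in[0,1]$, let $y_n=y^*+\alpha\lambda\Delta s_n(e_l-e_{l'})\in Y$. Then $U_n=nAy^*+\alpha\lambda s_nv$. Hence
$$x_n^F:=Q_F(U_{n-1}/T_n)=Q_F(\alpha\lambda s_{n-1}v/T_n).$$
Take $i\in F^+$ and put $\kappa=\alpha(v^+-\sigma(0))>0$. Then
$$\begin{aligned}\langle e_i-x_n,u_n\rangle&=\langle x_n,g\rangle+\alpha\lambda\Delta s_n\big(v^+-\langle x_n,v\rangle\big)\\&\ge\kappa\lambda\big(1-\sigma_0(\lambda s_{n-1}/T_n)\big)\Delta s_n+\Big[\gamma x_n(F^c)-\alpha\|x_n-x_n^F\|_1\Big].\end{aligned}$$

For the logit map, the bracket is nonnegative by Lemma 4(e). In general, each coordinate of $U_n$ in $F$ exceeds each coordinate outside $F$ by at least $n\gamma-2\alpha s_n\ge n\gamma/2$. Lemma 4(d) then gives $\|x_{n+1}-x_{n+1}^F\|_1\le\tilde\omega(\gamma\beta_n/2)$ for $n\ge1$. In both cases the brackets sum to at least $-E_N$.

Summing over $n$ and integrating over $\lambda$ gives
$$\int_0^1\mathrm{Reg}_N\,d\lambda\ \ge\ \frac\kappa2G_T(s)-E_N\ \ge\ \frac{\kappa m^2}{124}K_N-E_N .$$
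Some value of $\lambda$ therefore works. ∎

To return to pure actions we use unbiased rounding with bounded errors in partial sums, as in Doerr, Friedrich, Klein and Osbild [5]. We include the short argument.

**Lemma 9.** *With $c$ and $E_N$ as in Lemma 8,*
$$R_N(A)\ge cK_N-E_N-\sum_{n\le N}\omega(2|L|/T_n).$$
*For the logit map, $R_N(A)\ge cK_N-|L|D_N$.*

*Proof.* Take $(y_n)$ from Lemma 8. Consider the polytope of nonnegative arrays $(\zeta_{n,k})_{n\le N,\,k\in L}$ satisfying
$$\sum_k\zeta_{n,k}=1,\qquad\Big\lfloor\sum_{j\le n}y_{j,k}\Big\rfloor\le\sum_{j\le n}\zeta_{j,k}\le\Big\lceil\sum_{j\le n}y_{j,k}\Big\rceil .$$
It is a network-flow polytope. Source $n$ supplies one unit and sends $\zeta_{n,k}$ to node $(n,k)$. That node sends the accumulated flow to $(n+1,k)$, or to the sink if $n=N$, subject to the displayed bounds. All supplies and bounds are integers, so the vertices are integral. Each vertex is thus a sequence of pure actions.

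The polytope contains $(y_n)$. Writing $(y_n)$ as a convex combination of vertices gives a random pure sequence whose payoff vectors satisfy
$$\mathbb E\tilde u_n=u_n,\qquad\|\tilde U_n-U_n\|_\infty\le|L|.$$
Let $\tilde x_n$ be the player's response to this sequence. By Jensen's inequality, $\mathbb E\max_i\tilde U_{N,i}\ge\max_iU_{N,i}$. Since $x_n$ is deterministic,
$$\mathbb E\langle\tilde x_n,\tilde u_n\rangle\le\langle x_n,u_n\rangle+\tfrac12\mathbb E\|\tilde x_n-x_n\|_1 .$$
Now apply Lemma 4(a), or Lemma 4(e) for the logit map. ∎

**Proof of Theorem 2(b).** The upper bound was proved in Section 2. Lemma 6 bounds $D_N$ by a constant multiple of $R_N(A)$. Lemma 9 then does the same for $K_N$. ∎

## 6. Proof of Theorem 1

Section 2 proved the last assertion and the implication (4)⇒(2) of the theorem. The implication (2)⇒(1) is immediate.

**(1)⇒(3).** By Lemmas 6 and 7, $T_n\to\infty$ and $\beta_n\to\infty$ in density. Consequently
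$$D_N=o(N),\qquad E_N=o(N),\qquad\sum_{n\le N}\omega(C/T_n)=o(N)\ \text{ for each fixed }C>0.$$
By Lemma 9, it remains to prove $R_N(A)=o(N)$.

Suppose that $R_N(A)\ge\varepsilon N$ for some $\varepsilon>0$ and infinitely many $N$. Fix any finite sequence of nature's actions, of length $k$. For a large such $N$, take a sequence attaining $R_N(A)$ and overwrite its first $k$ entries with the fixed sequence.

Every $U_n$ changes by at most $k$ in the sup norm. So $\mathrm{Reg}_N$ changes by at most
$$2k+\sum_{n\le N}\omega(2k/T_n)=o(N).$$
Thus every finite sequence has a proper extension, of some length $N$, with $\mathrm{Reg}_N\ge\varepsilon N/2$. Iterating produces one infinite sequence with $\limsup\mathrm{Reg}_N/N\ge\varepsilon/2$. This contradicts consistency.

**(3)⇒(4).** For each $k\ge0$, choose a sequence $t^{(k)}$ in the definition of $K_{2^k}$ with cost at most $\varepsilon_k2^k$, where $\varepsilon_k\to0$. Its entries are also at most $\varepsilon_k2^k$. Put $\tau_0=0$, and $\tau_n=t_n^{(k)}$ for $2^{k-1}<n\le2^k$. If $2^{k-1}<N\le2^k$, then, counting the jumps between blocks,
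$$\sum_{n\le N}\big(|\Delta\tau_n|+\delta_1(T_n,\tau_n)\big)\le3\sum_{j\le k}\varepsilon_j2^j=o(N).$$
So $T_n/\tau_n\to1$ in density, and $V_N:=\sum_{n\le N}|\Delta\tau_n|=o(N)$. Since $D_N=o(N)$, we also have $\tau_n\to\infty$ in density. We now modify $\tau$ twice, each time on a set of density zero.

The positive sequence $\eta_n=\sup_{j\ge n}\sqrt{V_j/j}$ is nonincreasing and tends to $0$. Put $r_0=0$, and let $r_n$ be the point of $[r_{n-1}-\eta_n,\,r_{n-1}+\eta_n]$ nearest to $\tau_n$. Then $r_n>0$ for $n\ge1$, $\Delta r_n\to0$, and
$$|r_n-\tau_n|\le|r_{n-1}-\tau_{n-1}|+|\Delta\tau_n|-\eta_n\mathbf 1_{\{r_n\ne\tau_n\}} .$$
Summing gives
$$\#\{n\le N:r_n\ne\tau_n\}\le V_N/\eta_N\le N\eta_N=o(N).$$
Hence there is a set $S$ of density one along which $r_n\to\infty$ and $T_n/r_n\to1$.

Finally, put $b_0=0$ and
$$b_n=\min\Big\{b_{n-1}+\frac1n,\ \inf_{j\in S,\,j\ge n}r_j\Big\}.$$
Then $0\le\Delta b_n\le1/n$, and $b_n\le r_n$ on $S$. Also $b_n\to\infty$: if $(b_n)$ were bounded, we would have $\Delta b_n=1/n$ for all large $n$, which is impossible. The sequence $t_n=\max\{r_n,b_n\}$ satisfies (S). ∎

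## 7. Consequences and the remaining games

**Proof of Corollary 3.**

(a) Suppose that $\beta_n\to\infty$ and $\beta_n/n\to0$. Then $D_N=o(N)$. Monotonicity gives $T_{n+2}-T_{n+1}\le1/\beta_n\to0$. Taking $t_n=T_n$, with $t_0=0$, gives $K_N\le2\sum_{n\le N}(\Delta t_n)^+=o(N)$.

Conversely, consistency implies $\beta_n\to\infty$, by Lemma 7 and monotonicity. If $\beta_n\ge\varepsilon n$ for infinitely many $n$, then $T_{k+1}\le2/\varepsilon$ for all $k\in[n,2n]$ and each such $n$. This contradicts Lemma 6.

(b) A set of density one contains infinitely many pairs of consecutive integers. So (S) implies $T_{n+1}/T_n\to1$ along a subsequence. Here the only limit points of that ratio are $2$ and $\frac12$.

(c) Condition (S) holds with $t_n=\sqrt n$, while $|\Delta T_n|\asymp\sqrt n/\log n$ for large $n$.

(d) Clearly $D_N\asymp N^{1-\mu}$. Taking $t=T$ gives $K_N=O(N^{\mu+\nu})$, and taking $t$ constant and arbitrarily small gives $K_N\le N$.

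For the lower bound, let $N$ be large and consider the periods $\{n:2\pi k\le n^\nu<2\pi(k+1)\}$ contained in $[N/2,N]$. Their number has order $N^\nu$. On each period, $n^\mu=(1+o(1))\theta$ for some $\theta\asymp N^\mu$. Each period contains order $N^{1-\nu}$ stages with $T_n\ge2.5\,\theta$, and order $N^{1-\nu}$ stages with $T_n\le1.5\,\theta$.

Consider any positive sequence $t$. If $t_n\ge2.2\,\theta$ at some stage of the first kind and $t_n\le1.8\,\theta$ at some stage of the second kind, then the variation of $t$ within the period is at least $0.4\,\theta$. Otherwise $\delta_1(T_n,t_n)\ge0.1$ at all stages of one kind. Therefore
$$K_N\asymp N^\nu\min\{N^\mu,N^{1-\nu}\}.$$
Now apply Theorems 1 and 2. ∎

The hypothesis on $A$ in Theorem 1 cannot be dropped. For choice maps with interior values, which are the ones considered in [1], the next result completes the classification over all finite games.

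**Proposition 10.** *Suppose that $A$ has a weakly dominant action. If $\beta_n\to\infty$ in density, then VSFP is consistent in $A$. The converse holds if $Q$ takes values in the relative interior of $X$ and the rows of $A$ are not all equal. If all rows are equal, every schedule is consistent.*

*Proof.* Let action $1$ be weakly dominant. Each sequence $\Gamma_{n,i}=U_{n,1}-U_{n,i}$ has increments in $[0,1]$, and
$$\mathrm{Reg}_N=\sum_i\sum_{n\le N}x_{n,i}\,(\Gamma_{n,i}-\Gamma_{n-1,i}).$$
Fix $i$ and $\varepsilon>0$. The stages with $\Gamma_{n-1,i}\le\varepsilon N$ contribute at most $\varepsilon N+1$. At the other stages, Lemma 4(c) gives
$$x_{n,i}\le\min\{1,\Omega T_n/(\varepsilon N)\}\le\min\{1,\Omega/(\varepsilon\beta_{n-1})\}.$$
These terms sum to $o(N)$ if $\beta_n\to\infty$ in density. Since $\varepsilon$ is arbitrary, consistency follows.

For the converse, let nature always play a nonconstant column $u$ of $A$. Every stage has nonnegative regret. If $\beta_n\le M$, stage $n+1$ has regret at least
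$$\min_{0\le b\le M}\big(\max_iu_i-\langle Q(bu),u\rangle\big)>0 .$$
So consistency forces $\{n:\beta_n\le M\}$ to have density zero for every $M$.

If all rows are equal, the regret is identically zero. ∎

## References

1. M. Benaïm and M. Faure, Consistency of vanishingly smooth fictitious play, *Mathematics of Operations Research* 38 (2013), 437–450. arXiv:1105.1690. Comments on its wording refer to the arXiv version.
2. N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games*, Cambridge University Press, 2006.
3. T. F. Chan and S. Esedoḡlu, Aspects of total variation regularized $L^1$ function approximation, *SIAM Journal on Applied Mathematics* 65 (2005), 1817–1837.
4. A. Chernov, On Theorem 2.3 in "Prediction, Learning, and Games" by Cesa-Bianchi and Lugosi, arXiv:1011.5668.
5. B. Doerr, T. Friedrich, C. Klein and R. Osbild, Unbiased matrix rounding, arXiv:cs/0604068.
6. D. Fudenberg and D. K. Levine, Consistency and cautious fictitious play, *Journal of Economic Dynamics and Control* 19 (1995), 1065–1089.
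7. N. Gravin, Y. Peres and B. Sivan, Tight lower bounds for multiplicative weights algorithmic families, arXiv:1607.02834.
8. J. Kwon and P. Mertikopoulos, A continuous-time approach to online optimization, *Journal of Dynamics and Games* 4 (2017), 125–148. arXiv:1401.6956.
9. F. Orabona, *A Modern Introduction to Online Learning*, arXiv:1912.13213.
10. V. Perchet, Approachability, regret and calibration; implications and equivalences, arXiv:1301.2663.
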